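\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Dom}{Dom}

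\title{Stabilization of a fluid-solid system by a single stroke\\
of the self-propelled solid: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Court proved that a self-propelled solid immersed in a viscous incompressible
fluid can, by changing its shape, make small initial velocities decay at any
prescribed exponential rate. We give a short and self-contained proof. The solid
is moved by the flows of finitely many smooth vector fields, so that
incompressibility and the boundary conditions hold identically, and the
constraints of self-propulsion become a choice of frame. The result then follows
from an eigenfunction expansion and one application of the inverse function
theorem. The deformation obtained is one smooth stroke, as brief as desired,
after which the solid has its original shape.
\end{abstract}

\section{Introduction}
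A viscous incompressible fluid and a deformable solid fill a bounded domain
$\cO\subset\R^d$, with $d=2$ or $3$. In the model of \cite{CourtI,CourtII}, the
particle of the solid which starts from $y\in\cS=\cS(0)$ is located at time $t$ at
\begin{equation}\label{XS}
X_\cS(y,t)=h(t)+\bR(t)X^*(y,t).
\end{equation}
Here $h$ is the center of mass, $\bR$ is a rotation whose angular velocity
$\omega$ is given by $\bR'x=\omega\wedge\bR x$, and the deformation $X^*$ is the
control. Initially $h(0)=0$, $\bR(0)=\Id$ and $X^*(\cdot,0)=\Id$. With
$\cS(t)=X_\cS(\cS,t)$ and $\cF(t)=\cO\setminus\overline{\cS(t)}$, the equations are
\begin{align}
&\p_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=0\quad\text{in }\cF(t),\label{ns}\\
&\dv u=0\quad\text{in }\cF(t),\label{div}\\
&u=0\ \text{ on }\p\cO,\qquad u(X_\cS(y,t),t)=\p_tX_\cS(y,t)\ \text{ for }y\in\p\cS,\label{bc}\\
&Mh''=-\int_{\p\cS(t)}\sigma(u,p)n\dd\Gamma,\qquad
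(I\omega)'=-\int_{\p\cS(t)}(x-h)\wedge\sigma(u,p)n\dd\Gamma,\label{newton}\\
&u(\cdot,0)=u_0\ \text{ in }\cF=\cF(0),\qquad h'(0)=h_1,\qquad\omega(0)=\omega_0.\label{init}
\end{align}
We have written $\sigma(u,p)=2\nu D(u)-p\,\Id$ and
$D(u)=\frac12(\nabla u+\nabla u^T)$, and $n$ is the unit normal pointing out of
the fluid. The solid has constant initial density $\rho_\cS>0$, mass
$M=\rho_\cS|\cS|$, and inertia
\[
I(t)b=\rho_\cS\int_\cS(X_\cS-h)\wedge\big(b\wedge(X_\cS-h)\big)\dd y .
\]
The second condition in \eqref{bc} is the usual one,
$u=h'+\omega\wedge(x-h)+w$ on $\p\cS(t)$, where $w\circ X_\cS=\bR\,\p_tX^*$.
At every time $t\geq0$ the control is subject to four constraints.
\begin{description}
\item[H1] $X^*(\cdot,t)$ is a $C^1$-diffeomorphism of $\overline\cS$ onto its image.
\item[H2] (Volume) $|X^*(\cS,t)|=|\cS|$; in differentiated form,
$\int_{\p\cS}\p_tX^*\cdot(\cof\nabla X^*)n\dd\Gamma=0$.
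\item[H3] (Linear momentum) $\int_\cS X^*\dd y=0$.
\item[H4] (Angular momentum) $\int_\cS X^*\wedge\p_tX^*\dd y=0$.
\end{description}
As in \cite{CourtI,CourtII}, the initial data are always understood to be compatible:
\begin{equation}\label{compat}
u_0\in\bH^1(\cF),\quad\dv u_0=0,\quad u_0=0\ \text{on }\p\cO,\quad
u_0=h_1+\omega_0\wedge y\ \text{on }\p\cS .
\end{equation}
We measure them by $E_0=\|u_0\|_{\bH^1(\cF)}+|h_1|+|\omega_0|$.

\subsection{The main result and the method}
We prove the following form of the main theorem of \cite{CourtII}. The function
spaces are described in section~\ref{secdef}.

\begin{theorem}\label{main}
Let $\lambda>0$ and $T>0$. There exist $\varepsilon,C>0$ with the following
property. If $E_0\leq\varepsilon$, then there is a deformation $X^*$ satisfying
{\bf H1}--{\bf H4} and
\begin{equation}\label{reg}
e^{\lambda t}\p_tX^*\in\rL^2(0,\infty;\bH^3(\cS))\cap\rH^1(0,\infty;\bH^1(\cS)),
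\qquad\p_tX^*(\cdot,0)=0,
\end{equation}
for which system \eqref{ns}--\eqref{init} has a global strong solution with
\begin{equation}\label{decay}
\|e^{\lambda t}(u,p,h',\omega)\|_{\rH^{2,1}(Q_\infty)\times\rL^2(0,\infty;\rH^1(\cF(t)))
\times\rH^1(0,\infty)\times\rH^1(0,\infty)}\leq CE_0 .
\end{equation}
Moreover $X^*$ belongs to $C^\infty(\overline\cS\times[0,\infty))$, is the
identity for $t$ near $0$, and is a constant rotation for $t\geq T$.
\end{theorem}

The only earlier proof that we know of is the one in \cite{CourtI,CourtII}. It
builds a boundary feedback for the linearized system, extends it into the solid by
an elliptic system, and projects the result onto the nonlinear constraints. A
first fixed point argument extends the deformation to the fluid with Jacobian
$1$. A second one, which needs Lipschitz estimates for all these operations,
solves the nonlinear system.

We avoid these steps by working with the motion $X_\cS$ as a whole. We take it in
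a finite-dimensional family of smooth diffeomorphisms of $\cO$ which preserve
volume in the fluid. Then {\bf H1}, {\bf H2}, \eqref{div} and \eqref{bc} hold by
construction, and the remaining equations have coefficients which are smooth
functions of finitely many parameters. In the linearized system, decay at the rate
$\lambda$ amounts to one scalar condition for each eigenvalue below $\lambda$, and
we meet these conditions with the same number of amplitudes. The inverse function
theorem gives the amplitudes and the nonlinear solution together. Only at the end
do we split $X_\cS$ as in \eqref{XS}, in the frame where {\bf H3} and {\bf H4}
hold. Our control is open-loop. The control of \cite{CourtII} comes from a linear
feedback, but it is noncausal, as is noted there, and the main theorem of that
paper also asserts the existence of a deformation for each initial datum.

Several ingredients are borrowed. The reduction of stabilization to finitely many
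modes and to unique continuation for eigenfunctions goes back to Fattorini
\cite{Fattorini} and Triggiani \cite{Triggiani}; for fluid-solid systems see
\cite{CourtI} and Badra and Takahashi \cite{BT}. Obtaining a prescribed decay rate
by placing the state on a stable manifold is the idea of Fursikov \cite{Fursikov}.
The transformation of divergence-free fields is that of Inoue and Wakimoto
\cite{IW}. The truncated rigid fields and the operator $A$ used below are standard
for rigid bodies, see Takahashi \cite{Takahashi}. Swimmers with finitely many
elementary deformations are studied by Chambrion and Munnier \cite{CM} and by
Loh\'eac and Munnier \cite{LM}, and the change of frame in section~\ref{secadm} is
the one of \cite{LM}, with volume integrals in place of surface integrals.
Feedback stabilization by shape changes has since been obtained for other models
by Delay \cite{Delay}, whose structure depends on finitely many parameters, and by
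Raymond and Vanninathan \cite{RV}.

\subsection{Plan}
Section~\ref{secdef} fixes the notation and lists the classical facts that we use.
Section~\ref{secchange} transports the system to a fixed domain, and
section~\ref{seclin} treats its linearization. Section~\ref{secadm} extracts an
admissible deformation from a motion of the solid. The nonlinear equations are
solved in section~\ref{secnl}. Section~\ref{secconc} concludes the proof and adds
a complement: the smallness threshold can be chosen independent of $\lambda$.

\section{Definitions and notation}\label{secdef}
The sets $\cO$, $\cS$ and $\cF$ are smooth, bounded, open and connected, with
$\overline\cS\subset\cO$. The origin is chosen so that $\int_\cS y\dd y=0$. If
$d=2$, we compute cross products in $\R^3\supset\R^2\times\{0\}$, and angular
velocities are parallel to the third axis. Bold letters denote spaces of vector
fields, and $(\nabla u)_{il}=\p_lu_i$. Compositions and inverses of mappings are
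taken at fixed time.

\subsection{Functional framework}
We set $Q_\infty=\bigcup_{t>0}\cF(t)\times\{t\}$ and
\[
\|u\|^2_{\rH^{2,1}(Q_\infty)}=\int_0^\infty
\Big(\|u\|^2_{\bH^2(\cF(t))}+\|\p_tu\|^2_{\bL^2(\cF(t))}\Big)\dd t .
\]
For a Hilbert space $Y$, we denote by $\rL^2_\lambda(Y)$ and $\rH^1_\lambda(Y)$
the spaces of functions $f$ such that $e^{\lambda t}f$ lies in $\rL^2(0,\infty;Y)$
and in $\rH^1(0,\infty;Y)$ respectively. Pressures are taken in $\rH^1_\sharp(\cF)$,
the subspace of functions of $\rH^1(\cF)$ with zero mean.

Let $r_1,\dots,r_m$, with $m=d(d+1)/2$, be a basis of the space of rigid fields
$y\mapsto b_1+b_2\wedge y$. By cutting off a vector potential of $r_j$ (a stream
function if $d=2$), we obtain a divergence-free field $\xi_j\in C_c^\infty(\cO)^d$
equal to $r_j$ near $\overline\cS$. We set
\[
V=\{v\in\bH^1_0(\cO)\mid\dv v=0,\ v|_\cS\text{ is rigid}\},
\]
\[
(v,\phi)=\int_\cF v\cdot\phi+\rho_\cS\int_\cS v\cdot\phi,\qquad
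a(v,\phi)=2\nu\int_\cF D(v):D(\phi),
\]
where the two forms are defined on $\bL^2(\cO)$ and $\bH^1(\cO)$ respectively. Let
$H$ be the closure of $V$ in $\bL^2(\cO)$, with the scalar product $(\cdot,\cdot)$.
The formula $v|_\cS=\sum_j\ell_j(v)r_j$ defines bounded linear forms $\ell_j$ on
$H$. To data satisfying \eqref{compat} we associate
\begin{equation}\label{v0}
v_0=u_0\ \text{ in }\cF,\qquad v_0=h_1+\omega_0\wedge y\ \text{ in }\cS .
\end{equation}
Then $v_0\in V$ and $\|v_0\|_V\leq CE_0$.

\subsection{Admissible deformations and solutions}
\begin{definition}
A deformation $X^*$ with $X^*(\cdot,0)=\Id$ is \emph{admissible} if it satisfies
{\bf H1}--{\bf H4} and \eqref{reg}. A \emph{strong solution} is a quadruplet
$(u,p,h',\omega)$ which has the regularity displayed in \eqref{decay} on bounded
time intervals and satisfies \eqref{ns}--\eqref{init}, almost everywhere or in the
sense of traces.
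\end{definition}

\begin{remark}
We construct the solution directly, without any well-posedness theorem. As in
\cite{CourtII}, it may be called \emph{the} solution on the basis of known
uniqueness results. These are in \cite{SMSTT} for $d=2$ and smooth deformations.
For $d=3$, \cite[Theorem 1]{Court3D} gives uniqueness of the strong solution when
$\cS$ is simply connected, $E_0$ is small, and $X^*$ is admissible with $\p_tX^*$
small in $\rL^2(0,\infty;\bH^3(\cS))\cap\rH^1(0,\infty;\bH^1(\cS))$. Our
deformation is small in this sense, since it depends smoothly on a vector of
amplitudes $c=O(E_0)$ and is the identity for $c=0$.
\end{remark}

\subsection{Classical facts}
Besides Sobolev embeddings, trace theorems and the spectral theorem, we use the
following facts. For the first two see \cite[Sections III.1 and IV.6]{Galdi}. Let
$\mathcal D$ be the space of divergence-free fields in $C_c^\infty(\cF)^d$.
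\begin{description}
\item[F1] If $f\in\bL^2(\cF)$ is orthogonal to $\mathcal D$, then $f=\nabla q$ for
a unique $q\in\rH^1_\sharp(\cF)$, and $\|q\|_{\rH^1}\leq C\|f\|_{\bL^2}$.
\item[F2] If $U\in\bH^1_0(\cF)$ is divergence-free, $f\in\bL^2(\cF)$, and
$\int_\cF\nabla U:\nabla\phi=\int_\cF f\cdot\phi$ for all $\phi\in\mathcal D$,
then $\|U\|_{\bH^2}\leq C\|f\|_{\bL^2}$.
\item[F3] A distribution which solves $\mu f+\nu\Delta f=0$ in an open set, with
$\mu$ constant, is real analytic there.
\item[F4] Let $\cN$ be a $C^1$ mapping between Hilbert spaces, defined near $0$,
with $\cN(0)=0$ and $\cN'(0)$ onto. Then for every small $b$ the equation
$\cN(z)=b$ has a solution with $\|z\|\leq C\|b\|$. This is the inverse function
theorem on $(\ker\cN'(0))^\perp$.
\end{description}

\section{Change of variables and change of unknowns}\label{secchange}
\subsection{A finite-dimensional family of diffeomorphisms}
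Let
\[
\cX=\{\zeta\in C_c^\infty(\cO)^d\mid\dv\zeta\text{ has compact support in }\cS\}.
\]
Consider fields $\zeta_1,\dots,\zeta_N\in\cX$ and time profiles
$\chi_1,\dots,\chi_N\in C_c^\infty(0,T)$, to be chosen in
Lemma~\ref{lemstroke}, and put $\xi_{m+k}=\zeta_k$. Denoting by $\varphi_j^s$ the
flow of $\xi_j$, we define
\[
\Phi_\theta=\varphi_1^{\theta_1}\circ\dots\circ\varphi_{m+N}^{\theta_{m+N}},
\qquad\theta\in\R^{m+N}.
\]
Each $\Phi_\theta$ is a diffeomorphism of $\overline\cO$, equal to the identity
near $\p\cO$. It is smooth in $(\theta,y)$, and
\begin{equation}\label{phi0}
\Phi_0=\Id,\qquad\p_{\theta_j}\Phi_\theta|_{\theta=0}=\xi_j .
\end{equation}
For $\alpha\in\R^m$, let $G_\alpha$ be the analogous composition of the flows of
$r_1,\dots,r_m$. It is a rigid displacement of $\R^d$.

\begin{lemma}\label{lemphi}
There is $\delta>0$ such that, whenever $\theta=(\alpha,s)\in\R^m\times\R^N$
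satisfies $|\theta|\leq\delta$,
\[
\det\nabla\Phi_\theta=1\ \text{ on }\overline\cF,\qquad
|\Phi_\theta(\cS)|=|\cS|,\qquad
\Phi_\theta=G_\alpha\circ\Phi_{(0,s)}\ \text{ on }\overline\cS .
\]
\end{lemma}

\begin{proof}
The successive arcs of trajectories leading from $y$ to $\Phi_\theta(y)$ have
total length at most $C|\theta|$. Let $\delta$ be small. If $y\in\overline\cF$,
these arcs avoid the supports of all the $\dv\xi_j$, and Liouville's formula gives
the first identity. The second follows from
$|\Phi_\theta(\cS)|=|\cO|-|\Phi_\theta(\cF)|$. If $y\in\overline\cS$, the arcs
stay in the region where $\xi_j=r_j$ for all $j\leq m$, which gives the third.
\end{proof}

\subsection{The system in a fixed domain}\label{secfixed}
The new unknown is $z=(v,q,c,\alpha)$, with $v(t)\in V$, $q(t)\in\rH^1_\sharp(\cF)$,
$c\in\R^N$ and $\alpha\in\R^m$. It will be taken in the space $\mathbb E$ of
section~\ref{secnl}. The vector $\alpha$ describes the initial position of the
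solid and is $0$ in the proof of Theorem~\ref{main}. We define, linearly in $z$,
\begin{equation}\label{theta}
\theta_j(t)=\alpha_j+\int_0^t\ell_j(v(s))\dd s\quad(j\leq m),\qquad
\theta_{m+k}(t)=c_k\chi_k(t),\qquad U=v-\sum_{j\leq m}\ell_j(v)\xi_j .
\end{equation}
The field $U$ is divergence-free and vanishes in $\cS$, hence on $\p\cF$. Assuming
$\sup_t|\theta(t)|<\delta$, we set
\begin{equation}\label{unknowns}
X=\Phi_{\theta(t)},\qquad\tilde u=\p_tX+(\nabla X)U,\qquad
u=\tilde u\circ X^{-1},\qquad p=q\circ X^{-1},\qquad X_\cS=X|_{\overline\cS}.
\end{equation}
Then $\cF(t)=X(\cF,t)$, and \eqref{bc} holds. Equation \eqref{div} holds as well.
Indeed, $\p_tX\circ X^{-1}$ is divergence-free in $\cF(t)$ because $\det\nabla X=1$
in $\cF$ at all times, and for $\psi\in C_c^\infty(\cF(t))$ we have
\begin{equation}\label{piola}
\int_{\cF(t)}\big(((\nabla X)U)\circ X^{-1}\big)\cdot\nabla\psi
=\int_\cF U\cdot\nabla(\psi\circ X)=0 .
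\end{equation}
Since $h$ and $\bR$ are not defined yet, we write Newton's laws in the form
\begin{equation}\label{newton2}
\rho_\cS\int_\cS\p_t^2X_\cS\cdot r_j(X_\cS)\dd y
+\int_{\p\cS(t)}\sigma(u,p)n\cdot r_j\dd\Gamma=0,\qquad1\leq j\leq m .
\end{equation}
We shall see in section~\ref{secadm} that this is equivalent to \eqref{newton}.

Let $\bK=(\nabla X)^{-1}$ and $\tilde\p_i=\sum_l\bK_{li}\p_l$. The chain rule gives
\begin{equation}\label{chain}
(\nabla u)\circ X=\nabla\tilde u\,\bK,\qquad
(\p_tu)\circ X=\p_t\tilde u-\nabla\tilde u\,\bK\,\p_tX .
\end{equation}
Moreover $\bK(\tilde u-\p_tX)=U$, and the element $n\dd\Gamma$ of $\p\cS(t)$ pulls
back to $\bK^Tn\dd\Gamma$. Therefore \eqref{ns} and \eqref{newton2} are equivalent
to $\cN_\cF(z)=0$ and $\cN_\cS(z)=0$, where
\begin{align}
\cN_\cF(z)&=\p_t\tilde u+(U\cdot\nabla)\tilde u
-\nu\sum_i\tilde\p_i\tilde\p_i\tilde u+\bK^T\nabla q\qquad\text{in }\cF,\label{NF}\\
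\cN_\cS(z)_j&=\rho_\cS\int_\cS\p_t^2X\cdot r_j(X)\dd y
+\int_{\p\cS}\big(\nu\nabla\tilde u\,\bK+\nu\bK^T\nabla\tilde u^T-q\,\Id\big)
\bK^Tn\cdot r_j(X)\dd\Gamma .\label{NS}
\end{align}

\section{Stabilization of the nonhomogeneous linearized system}\label{seclin}
\subsection{The linear system}
Given $f$, $g=(g_1,\dots,g_m)$ and $v_0$, we look for $(v,q,c)$ such that
$v(0)=v_0$ and the field
\begin{equation}\label{vbar}
\bar v=v+\sum_{k=1}^Nc_k\chi_k'\zeta_k
\end{equation}
satisfies
\begin{equation}\label{lin}
\p_t\bar v-\nu\Delta\bar v+\nabla q=f\ \text{ in }\cF,\qquad
\rho_\cS\int_\cS\p_t\bar v\cdot r_j\dd y
+\int_{\p\cS}\sigma(\bar v,q)n\cdot r_j\dd\Gamma=g_j .
\end{equation}

\subsection{Operator formulation}
For $v,\phi\in V$ we have
$a(v,\phi)=2\nu\int_\cO D(v):D(\phi)=\nu\int_\cO\nabla v:\nabla\phi$. Thus $a$ is
coercive on $V$, and $V$ is dense and compactly embedded in $H$. The relation
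$(Av,\phi)=a(v,\phi)$ for all $\phi\in V$ therefore defines a self-adjoint operator
$A$ in $H$. It has an orthonormal basis of eigenvectors $e_i$, with eigenvalues
$0<\mu_1\leq\mu_2\leq\dots$ tending to infinity.

For $v\in\Dom(A)$, the field $v-\sum_j\ell_j(v)\xi_j$ satisfies the hypothesis of
{\bf F2} with right-hand side $\nu^{-1}Av+\sum_j\ell_j(v)\Delta\xi_j$. Hence
$\|v\|_{\bH^2(\cF)}\leq C\|Av\|_H$. Since also $V=\Dom(A^{1/2})$, the space
\[
\mathbb V=\rL^2_\lambda(\Dom(A))\cap\rH^1_\lambda(H)
\]
consists of continuous functions with values in $V$, and
\begin{equation}\label{emb}
\|v\|_{\rL^2_\lambda(\bH^2(\cF))}+\sup_{t\geq0}e^{\lambda t}\|v(t)\|_V
\leq C\|v\|_{\mathbb V}.
\end{equation}

Increasing $\lambda$ only strengthens Theorem~\ref{main}. So we assume from now on
that \emph{$\lambda$ is not an eigenvalue, and we take for $N\geq0$ the number of
indices $i$ with $\mu_i<\lambda$}. The moments
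\[
\cM(F)=\Big(\int_0^\infty e^{\mu_it}(F(t),e_i)\dd t\Big)_{1\leq i\leq N}
\]
then define a bounded operator $\cM:\rL^2_\lambda(H)\to\R^N$.

For $\zeta\in\cX$ and $\phi\in V$ we have $D(\phi)=0$ in $\cS$, so that
\begin{equation}\label{ipp}
a(\zeta,\phi)=-2\nu\int_\cO\dv D(\zeta)\cdot\phi .
\end{equation}
This expression is continuous in $\phi$ for the norm of $H$. For
$\chi\in C_c^\infty(0,T)$ we can thus define $B(\chi,\zeta)\in C_c^\infty(0,T;H)$ by
\[
(B(\chi,\zeta),\phi)=\chi''\,(\zeta,\phi)+\chi'\,a(\zeta,\phi),\qquad\phi\in V .
\]

\subsection{Choice of the stroke and stabilization}
\begin{lemma}\label{lemstroke}
There exist $\chi_k\in C_c^\infty(0,T)$ and $\zeta_k\in\cX$, $1\leq k\leq N$, such
that the vectors $\cM(B(\chi_k,\zeta_k))$ form a basis of $\R^N$.
\end{lemma}

\begin{proof}
It suffices to show that a vector $\gamma\in\R^N$ orthogonal to every
$\cM(B(\chi,\zeta))$ is zero. After integration by parts in time, orthogonality reads
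\[
\int_0^T\chi(t)\sum_{i\leq N}\gamma_i\mu_i
\big[\mu_i(\zeta,e_i)-a(\zeta,e_i)\big]e^{\mu_it}\dd t=0 .
\]
The function $\chi$ is arbitrary, and exponentials with distinct exponents are
linearly independent on $(0,T)$. So for each eigenvalue $\mu<\lambda$ the field
$e=\sum_{\mu_i=\mu}\gamma_ie_i\in V$ satisfies
\[
\mu(\zeta,e)=a(\zeta,e)\qquad\text{for all }\zeta\in\cX .
\]
Taking $\zeta\in C_c^\infty(\cS)^d$ shows that $e=0$ in $\cS$. By \eqref{ipp} it
follows that $\int_\cO(\mu\zeta+\nu\Delta\zeta)\cdot e=0$ for every divergence-free
$\zeta\in C_c^\infty(\cO)^d$. We choose $\zeta=\Delta\psi-\nabla\dv\psi$ with
$\psi\in C_c^\infty(\cO)^d$. Since $\dv e=0$, the gradient term drops out, and
\[
(\mu+\nu\Delta)\Delta e=0\qquad\text{in the sense of distributions in }\cO .
\]
By {\bf F3}, $\Delta e$ is analytic in the connected set $\cO$. It vanishes in
$\cS$, hence everywhere. As $e\in\bH^1_0(\cO)$, we get $e=0$. This holds for each
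$\mu$, so $\gamma=0$.
\end{proof}

We fix these $\chi_k$ and $\zeta_k$, and write $B_k=B(\chi_k,\zeta_k)$.

\begin{proposition}\label{proplin}
For all $f\in\rL^2_\lambda(\bL^2(\cF))$, $g\in\rL^2_\lambda(\R^m)$ and $v_0\in V$,
system \eqref{vbar}--\eqref{lin} has a solution
$(v,q,c)\in\mathbb V\times\rL^2_\lambda(\rH^1_\sharp(\cF))\times\R^N$ with $v(0)=v_0$.
\end{proposition}

\begin{proof}
Define $F\in\rL^2_\lambda(H)$ by $(F,\phi)=\int_\cF f\cdot\phi+\sum_jg_j\ell_j(\phi)$
for $\phi\in H$. By Lemma~\ref{lemstroke} we can choose $c$ so that
$b=F-\sum_kc_kB_k$ satisfies $\cM(b)_i=-(v_0,e_i)$ for $i\leq N$. With
$b_i=(b,e_i)$, set
\[
v_i(t)=e^{-\mu_it}(v_0,e_i)+\int_0^te^{-\mu_i(t-s)}b_i(s)\dd s,\qquad i\geq1 .
\]
For $i\leq N$, the choice of $c$ turns this into
$v_i(t)=-\int_t^\infty e^{\mu_i(s-t)}b_i(s)\dd s$. We multiply by $e^{\lambda t}$
and apply Young's convolution inequality, to the first formula if $\mu_i>\lambda$
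and to the second if $\mu_i<\lambda$. In both cases
\[
\|v_i\|_{\rL^2_\lambda}\leq\frac{|(v_0,e_i)|}{\sqrt{2|\mu_i-\lambda|}}
+\frac{\|b_i\|_{\rL^2_\lambda}}{|\mu_i-\lambda|}.
\]
Since $\mu_i\leq C|\mu_i-\lambda|$ for all $i$, we obtain
\[
\sum_{i\geq1}\mu_i^2\|v_i\|_{\rL^2_\lambda}^2
\leq C\big(a(v_0,v_0)+\|b\|^2_{\rL^2_\lambda(H)}\big).
\]
Thus $v=\sum_{i\geq1}v_ie_i$ lies in $\rL^2_\lambda(\Dom(A))$ and solves $v'+Av=b$,
$v(0)=v_0$. In particular $v\in\mathbb V$. By the definition of $B_k$, the field
\eqref{vbar} satisfies, for almost every $t$,
\begin{equation}\label{weak}
(\p_t\bar v,\phi)+a(\bar v,\phi)=\int_\cF f\cdot\phi+\sum_jg_j\ell_j(\phi)
\qquad\text{for all }\phi\in V .
\end{equation}
Taking $\phi\in\mathcal D$ and using {\bf F1}, we find
$q\in\rL^2_\lambda(\rH^1_\sharp(\cF))$ such that the first equation of \eqref{lin}
holds. Since $\dv\bar v=0$ in $\cF$, this equation reads
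$\p_t\bar v-f=\dv\sigma(\bar v,q)$, and Green's formula gives
\[
\int_\cF(\p_t\bar v-f)\cdot\xi_j+a(\bar v,\xi_j)
=\int_{\p\cS}\sigma(\bar v,q)n\cdot r_j\dd\Gamma,\qquad j\leq m .
\]
Hence \eqref{weak} with $\phi=\xi_j$ is the second equation of \eqref{lin}.
\end{proof}

\section{Construction of an admissible deformation}\label{secadm}
We call \emph{stroke} a mapping $\Psi\in C^\infty(\overline\cS\times[0,\infty))^d$
such that each $\Psi(\cdot,t)$ is a diffeomorphism onto its image with
$|\Psi(\cS,t)|=|\cS|$, and $\Psi(\cdot,t)=\Id$ for $t$ outside a compact interval
$J\subset(0,\infty)$.

\begin{proposition}\label{propadm}
Let $X_\cS=G(t)\circ\Psi$, where $\Psi$ is a stroke and $G$ is a path of rigid
displacements, of class $\rH^2$ on bounded intervals, with $G(0)=\Id$. Then
$X_\cS$ can be written in the form \eqref{XS}, with $h(0)=0$ and $\bR(0)=\Id$, in
such a way that:
\begin{enumerate}
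\item[(a)] $X^*$ is smooth, admissible, and depends only on $\Psi$. It is the
identity before $J$ and a constant rotation after $J$.
\item[(b)] We have $\p_tX_\cS(y,0)=h'(0)+\omega(0)\wedge y$, and
\begin{equation}\label{momenta}
Mh=\rho_\cS\int_\cS X_\cS\dd y,\qquad
I\omega=\rho_\cS\int_\cS(X_\cS-h)\wedge\p_tX_\cS\dd y .
\end{equation}
\item[(c)] Equations \eqref{newton} and \eqref{newton2} are equivalent.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bar\Psi(t)$ be the mean of $\Psi(\cdot,t)$ over $\cS$, and $Z=\Psi-\bar\Psi$.
The symmetric linear map $b\mapsto\int_\cS Z\wedge(b\wedge Z)$ has quadratic form
$\int_\cS|b\wedge Z|^2$, which is positive definite because $Z(\cS,t)$ is open. So
we can define a smooth vector $\Omega(t)$, and then a smooth rotation $\bQ(t)$, by
\[
\int_\cS Z\wedge(\Omega\wedge Z)\dd y=\int_\cS Z\wedge\p_tZ\dd y,\qquad
\bQ'x=\Omega\wedge\bQ x,\quad\bQ(0)=\Id .
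\]
Set $X^*=\bQ^TZ$. It satisfies {\bf H1}, {\bf H2} and {\bf H3}. Since
$\p_tX^*=\bQ^T(\p_tZ-\Omega\wedge Z)$, the definition of $\Omega$ is exactly
{\bf H4}. Outside $J$ we have $Z=\Id$ and $\Omega=0$. Thus $\p_tX^*$ is smooth and
supported in $\overline\cS\times J$, which gives \eqref{reg} and proves (a).

If $G(t)x=k(t)+\mathbf P(t)x$, then \eqref{XS} holds with $h=k+\mathbf P\bar\Psi$
and $\bR=\mathbf P\bQ$. Differentiating it, we get
\[
\p_tX_\cS=h'+\omega\wedge(X_\cS-h)+\bR\,\p_tX^* .
\]
Together with {\bf H3}, {\bf H4} and $\p_tX^*(\cdot,0)=0$, this gives (b).

Finally we differentiate \eqref{momenta}. Since
$\rho_\cS\int_\cS(\p_tX_\cS-h')\wedge\p_tX_\cS=-h'\wedge Mh'=0$, we find
\[
Mh''=\rho_\cS\int_\cS\p_t^2X_\cS\dd y,\qquad
(I\omega)'=\rho_\cS\int_\cS(X_\cS-h)\wedge\p_t^2X_\cS\dd y .
\]
So \eqref{newton} says that, at time $t$, identity \eqref{newton2} holds with $r_j$
replaced by any field $x\mapsto b_1+b_2\wedge(x-h(t))$. These are all the rigid
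fields, whence (c).
\end{proof}

\section{The nonlinear system}\label{secnl}
\subsection{Statement}
We look for $z=(v,q,c,\alpha)$ in the Hilbert space
\[
\mathbb E=\mathbb V\times\rL^2_\lambda(\rH^1_\sharp(\cF))\times\R^N\times\R^m .
\]

\begin{theorem}\label{thnl}
For every sufficiently small $(v_0,\alpha_0)\in V\times\R^m$, there is
$z\in\mathbb E$ such that $\sup_t|\theta(t)|<\delta$ and
\[
\cN_\cF(z)=0,\quad\cN_\cS(z)=0,\quad v(0)=v_0,\quad\alpha=\alpha_0,\qquad
\|z\|_{\mathbb E}\leq C(\|v_0\|_V+|\alpha_0|).
\]
\end{theorem}

\subsection{Proof of Theorem \ref{thnl}}
By \eqref{theta}, \eqref{emb} and the inclusion $\rL^2_\lambda\subset\rL^1(0,\infty)$,
we have
\begin{equation}\label{bounds}
\begin{gathered}
\|\theta\|_{\rL^\infty}+\|\theta'\|_{\rL^\infty}+\|\theta'\|_{\rH^1_\lambda}
\leq C\|z\|_{\mathbb E},\\
\|U\|_{\rL^2_\lambda(\bH^2(\cF))}+\|U\|_{\rH^1_\lambda(\bL^2(\cF))}
+\|U\|_{\rL^\infty(\bH^1(\cF))}\leq C\|z\|_{\mathbb E}.
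\end{gathered}
\end{equation}
In particular $\sup_t|\theta|<\delta$ for $z$ near $0$. We apply {\bf F4} to
\[
\cN(z)=\big(\cN_\cF(z),\cN_\cS(z),v(0),\alpha\big)\in
\rL^2_\lambda(\bL^2(\cF))\times\rL^2_\lambda(\R^m)\times V\times\R^m .
\]

\emph{The mapping $\cN$ is well defined and $C^1$ near $0$.} Its last two
components are linear and bounded. In \eqref{NF} and \eqref{NS} we substitute
$X=\Phi_\theta$ and
\begin{equation}\label{utilde}
\tilde u=\sum_{j=1}^{m+N}\theta_j'\,\p_{\theta_j}\Phi_\theta+(\nabla\Phi_\theta)U,
\end{equation}
and we expand by the Leibniz rule. Each component of $\cN_\cF(z)$ becomes a finite
sum of terms $\kappa(\theta(t),y)\,P(z)$, where $\kappa$ is a fixed smooth function
and $P(z)$ is a component of one of
\begin{align*}
&\theta',\quad\theta'',\quad U,\quad\nabla U,\quad\nabla^2U,\quad\p_tU,\quad\nabla q
&&\text{(linear in $z$)},\\
&\theta'\otimes\theta',\quad\theta'\otimes U,\quad U\otimes U,\quad U\otimes\nabla U
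&&\text{(quadratic in $z$)}.
\end{align*}
By \eqref{bounds} and the inequality
\[
\|U_1\otimes U_2\|_{\bL^2(\cF)}+\|U_1\otimes\nabla U_2\|_{\bL^2(\cF)}
\leq C\|U_1\|_{\bH^2(\cF)}\|U_2\|_{\bH^1(\cF)},
\]
each $P$ is a bounded linear or quadratic mapping from $\mathbb E$ to
$\rL^2_\lambda(\rL^2(\cF))$, hence is smooth. The first and second derivatives of
$\kappa$ are bounded on $\{|\theta|\leq\delta\}\times\overline\cF$. By Taylor's
formula, $z\mapsto\kappa(\theta(t),y)$ is therefore $C^1$ with values in
$\rL^\infty(\cF\times(0,\infty))$. The product rule shows that $\cN_\cF$ is $C^1$.

The two integrands of $\cN_\cS$ have the same form. On $\cS$ the factors $P$ are
components of $\theta''$ and $\theta'\otimes\theta'$. On $\p\cS$ they are components
of $\theta'$ and of the traces of $U$, $\nabla U$ and $q$, which are bounded linear
mappings from $\mathbb E$ to $\rL^2_\lambda(\rL^2(\p\cS))$. So $\cN_\cS$ is $C^1$ too.

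\medskip
\emph{The differential $\cN'(0)$ is onto.} Every $P$ vanishes at $0$, so
$\cN(0)=0$. For the same reason, $\cN'(0)z$ is obtained by dropping the quadratic
terms and putting $\theta=0$ in the coefficients $\kappa$. By \eqref{phi0}, this
replaces $\bK$ by $\Id$, $r_j(X)$ by $r_j$, and $\tilde u$ by
\[
\sum_{j=1}^{m+N}\theta_j'\xi_j+U=v+\sum_{k=1}^Nc_k\chi_k'\zeta_k=\bar v .
\]
In $\cS$, where $U=0$, it replaces $\p_t^2X$ by $\p_t\bar v$. The first two
components of $\cN'(0)z$ are thus the left-hand sides of \eqref{lin}, which do not
involve $\alpha$. Proposition~\ref{proplin} shows that $\cN'(0)$ is onto.

It remains to apply {\bf F4} with right-hand side $(0,0,v_0,\alpha_0)$. \qed

\section{Conclusion}\label{secconc}
\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem~\ref{thnl} with $v_0$ given by \eqref{v0} and $\alpha_0=0$. For
$E_0$ small it provides $z$ with $\|z\|_{\mathbb E}\leq CE_0\leq1$. Define $u$, $p$
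and $X_\cS$ by \eqref{unknowns}. By section~\ref{secfixed}, they satisfy
\eqref{ns}--\eqref{bc} and \eqref{newton2}. By Lemma~\ref{lemphi},
\[
X_\cS=G_{(\theta_1,\dots,\theta_m)}\circ\Psi,\qquad
\Psi(\cdot,t)=\Phi_{(0,\,c_1\chi_1(t),\dots,c_N\chi_N(t))},
\]
and $\Psi$ is a stroke with $J\subset(0,T)$. Proposition~\ref{propadm} gives $h$,
$\bR$ and an admissible $X^*$ with the announced properties, and shows that
\eqref{newton} holds. At $t=0$ we have $X=\Id$ and $\tilde u=v_0$ in $\cO$. On $\cF$
this says $u(\cdot,0)=u_0$. On $\cS$ it says $\p_tX_\cS(y,0)=h_1+\omega_0\wedge y$,
so \eqref{init} follows from Proposition~\ref{propadm}(b).

It remains to check \eqref{decay}. By \eqref{bounds} and \eqref{utilde}, the norm of
$\tilde u$ in $\rL^2_\lambda(\bH^2(\cF))\cap\rH^1_\lambda(\bL^2(\cF))$ is at most
$CE_0$. The mappings $X(\cdot,t)$ and their inverses are bounded in $C^2$ uniformly
in $t$, and $\p_tX$ is bounded. Changing variables and using \eqref{chain}, we get
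the estimates for $u$ and $p$. By \eqref{momenta} with $X_\cS=\Phi_\theta$, we can
write $(h',\omega)=\sum_j\theta_j'\kappa_j(\theta)$ with smooth functions
$\kappa_j$. So \eqref{bounds} gives $\|(h',\omega)\|_{\rH^1_\lambda}\leq CE_0$.
\end{proof}

In Theorem~\ref{main}, as in the introduction and the proof of \cite{CourtII}, the
smallness threshold depends on $\lambda$. The statement in the last section of
\cite{CourtII} can also be read with one threshold for all rates. This stronger
version is true as well: the solid only has to wait before making its stroke.

\begin{theorem}\label{uniform}
There is $\varepsilon_0>0$ such that, if $E_0\leq\varepsilon_0$, then for every
$\lambda>0$ there is an admissible deformation for which \eqref{ns}--\eqref{init}
has a global strong solution with finite left-hand side in \eqref{decay}.
\end{theorem}

\begin{proof}
Let $\varepsilon_0$ be the threshold of Theorem~\ref{main} for the rate $\mu_1/2$.
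For this rate $N=0$, so the solid moves by rigid displacements
$G(t)=G_{\theta(t)}$. They converge to some $G_\infty$, because $\theta'$ is
integrable. Formula \eqref{unknowns} defines $u(t)$ on the whole of $\cO$. This
field is divergence-free, rigid on $\cS(t)$, and tends to $0$ in $\bH^1_0(\cO)$ by
\eqref{emb}.

Theorem~\ref{thnl} does not use the position of the origin. It therefore applies to
the solid $\hat\cS=G_\infty(\cS)=\Phi_{\theta(\infty)}(\cS)$, with a rate at least
$\lambda$. We mark the corresponding objects with hats. Since
$\alpha\mapsto G_\alpha$ is a chart of the group of rigid displacements near the
identity, for large $t_0$ we can write $G(t_0)=G_{\alpha_0}\circ G_\infty$, with
$\alpha_0\to0$ as $t_0\to\infty$. Put
\[
\Theta=\hat\Phi_{(\alpha_0,0)},\qquad
\eta_j=\big(\p_{\theta_j}\hat\Phi_\theta\big)\big|_{\theta=(\alpha_0,0)}\circ\Theta^{-1}
\quad(j\leq m).
\]
The mappings $\hat\Phi_{(\alpha,0)}$ preserve volume in $\cO$ and, for small
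$\alpha$, equal $G_\alpha$ on $\hat\cS$. So each $\eta_j\in C_c^\infty(\cO)^d$ is
divergence-free, and it coincides on $\cS(t_0)=\Theta(\hat\cS)$ with a rigid field
which tends to $r_j$ as $t_0\to\infty$. Hence $u(t_0)=\sum_j\beta_j\eta_j$ on
$\cS(t_0)$ for large $t_0$, with $\beta\to0$. Set
\[
\hat v_0=\sum_{j\leq m}\beta_j\hat\xi_j
+(\nabla\Theta)^{-1}\Big[\Big(u(t_0)-\sum_{j\leq m}\beta_j\eta_j\Big)\circ\Theta\Big].
\]
The last term vanishes on $\hat\cS$, and it is divergence-free by the change of
variables used in \eqref{piola}. Thus $\hat v_0\in\hat V$,
$\hat\ell_j(\hat v_0)=\beta_j$, and $\hat v_0\to0$ in $\hat V$.

Fix $t_0$ so large that Theorem~\ref{thnl} applies to $(\hat v_0,\alpha_0)$. By
\eqref{utilde}, the resulting motion satisfies $\hat X(\cdot,0)=\Theta$ and
$\hat u(0)=u(t_0)$ in $\cO$. For $t\geq t_0$ we now replace $(u,p)$ by
$(\hat u,\hat p)(\cdot,t-t_0)$, and $X_\cS$ by $\hat X(\cdot,t-t_0)\circ G_\infty$.
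Positions and velocities match at $t_0$, so the regularity of strong solutions is
preserved and \eqref{ns}--\eqref{bc} and \eqref{newton2} hold on $(0,\infty)$.
The new $X_\cS$ has the form required in Proposition~\ref{propadm}, with the stroke
equal to $\Id$ for $t\leq t_0$ and to
$G_\infty^{-1}\circ\hat\Psi(\cdot,t-t_0)\circ G_\infty$ afterwards. That proposition
provides the admissible deformation, together with \eqref{newton} and \eqref{init}.
The weighted norms are finite on the bounded interval $(0,t_0)$, and on
$(t_0,\infty)$ they are estimated as in the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
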